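# A short proof of Grätzer–Hofmann–Lawson–Jung–Sünderhauf duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice proved that $\cup$-bases of locally compact sober spaces are dual to $\prec$-distributive $\vee$-predomains. We give a shorter, self-contained proof, including the equivalence of categories. The central step, the existence of round prime filters, is reduced to the symmetry of a single relation, as in the proof of the $\pi$–$\lambda$ theorem. Beyond Zorn's lemma we use only the definitions.

## 1. The theorem

Let $S$ be a $\vee$-semilattice with least element $0$ and a binary relation $\prec$. Write $q^\succ=\{p:p\prec q\}$. We call $S$ a *distributive predomain* (a "$\prec$-distributive $\vee$-predomain" in [3]) if:

- **(A1)** $p\le p'\prec q'\le q$ implies $p\prec q$, and $p\prec q$ implies $p\le q$.
- **(A2)** $p\le q$ if and only if $p^\succ\subseteq q^\succ$.
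- **(A3)** If $p\prec q$, then $p\prec r\prec q$ for some $r$.
- **(A4)** $0\prec0$, and if $p'\prec p$ and $q'\prec q$, then $p'\vee q'\prec p\vee q$.
- **(A5)** If $p'\prec p\prec s\vee t$, then $p'\le s'\vee t'\le p$ for some $s'\prec s$ and $t'\prec t$.

The clause $0\prec 0$ is tacit in [3]; see Remark 1.

An *ideal* is a down-set that contains $0$ and is closed under $\vee$. A *grill* is the complement of an ideal. Thus a grill is an up-set that omits $0$ and contains $s$ or $t$ whenever it contains $s\vee t$.

A set $F\subseteq S$ is *round* if for each $p\in F$ there is $r\in F$ with $r\prec p$. It is *directed* if it is nonempty and for all $p,q\in F$ there is $r\in F$ with $r\prec p,q$. A *point* is a directed grill. By (A1), this is the same as a nonempty proper round prime filter.

The *spectrum* $\widehat S$ is the set of points. The sets $\widehat p=\{P\in\widehat S:p\in P\}$ cover it, and the definitions give
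$$\widehat 0=\emptyset,\qquad \widehat{p\vee q}=\widehat p\cup\widehat q,\qquad \widehat p\cap\widehat q=\bigcup_{r\prec p,q}\widehat r .$$
So they form a *$\cup$-basis* for a topology on $\widehat S$, that is, a basis closed under finite unions, including the empty union.

For subsets $A,B$ of a space, write $A\Subset B$ if every open cover of $B$ has a finite subfamily covering $A$. A space is *core compact* if every open $U$ is a union of open sets $V\Subset U$. It is *locally compact* if every element has a base of compact neighbourhoods; this implies core compactness. It is *sober* if $x\mapsto\overline{\{x\}}$ is a bijection onto the irreducible closed sets.

**Theorem A** (Bice [3, Theorem 2.14]).

1. *If $S$ is a $\cup$-basis of a core compact space $X$, then $(S,\subseteq,\Subset)$ is a distributive predomain.*
2. *In that case, $X$ is sober if and only if $x\mapsto S_x=\{p\in S:x\in p\}$ is a bijection $X\to\widehat S$. This map is then a homeomorphism.*
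3. *If $S$ is any distributive predomain, then $\widehat S$ is locally compact and sober, and*
$$p\le q\iff\widehat p\subseteq\widehat q,\qquad\qquad p\prec q\iff\widehat p\Subset\widehat q .$$

In particular, core compactness and local compactness agree for sober spaces. The categorical form of the duality is Theorem B in Section 5.

### Previous proofs

The theorem unifies the dualities of Grätzer [7], Hofmann–Lawson [8] and Jung–Sünderhauf [9]. The simplest complete proof I know is Bice's. Its core is a prime filter theorem [3, Theorem 2.4], proved by a calculation with a five-term $\prec$-chain, three nested applications of (A5), and thirteen auxiliary elements in all.

Bice also sketches a second route [3, Remark 2.15]: show that the round ideals form a continuous frame and apply Hofmann–Lawson duality. Written out, this needs the completion, a proof of that duality, and a translation back to $S$. More recent approaches to the Hofmann–Lawson theorem pass through Priestley duality [2] or concept lattices [1]. Taylor [12] and Kawai [10] give related finitary presentations of locally compact spaces and locales.

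### What is new

The contribution is the proof, which is simpler in four ways.

- **Symmetry replaces the prime filter calculation.** We take the same extremal object as Bice, but show that it is a point by three implications,
$$F\sim F\ \Rightarrow\ F\sim P\ \Rightarrow\ P\sim F\ \Rightarrow\ P\sim P,$$
for a symmetric relation $\sim$. Distributivity is never applied to its own output. No generated ideals, meets or completions are needed.
- **Sobriety of the spectrum needs no separate proof.** Part 2 is proved as an equivalence. For $X=\widehat S$ the map in it is the identity, so [3, Proposition 1.4] can be dropped.
- **One covering criterion gives the representation.** Local compactness and the statements about $\le$ and $\prec$ all follow from a single application of the key lemma.
- **The category laws need no algebraic verification.** The formula that proves (A3) for bases also shows that composition is preserved.

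The symmetry argument is borrowed from the usual proof of the Sierpiński–Dynkin $\pi$–$\lambda$ theorem [6, §3]. The sets $P_p$ below are analogous to complements of the colon ideals in "maximal implies prime" arguments [11]. Grills go back to Choquet. Bice and Kubiś use minimal grills in [4], and a rounding step like our Step 1 in [5, Proposition 3.6]. The descending sequence in Section 4 and the closed set attached to a point in Section 3 are standard, and both appear in [3].

## 2. The key lemma

**Lemma.** *In a distributive predomain, let $F$ be a directed set and $I$ an ideal disjoint from $F$. Then some point contains $F$ and is disjoint from $I$.*

*Proof.* By Zorn's lemma, extend $I$ to an ideal maximal among those disjoint from $F$. Its complement $P$ is a minimal grill containing $F$. We show that $P$ is directed.

Since $P$ is a grill, (A5) gives the following, with $u=s'$ or $u=t'$:

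> $(*)$ If $r'\prec r\prec s\vee t$ and $r'\in P$, then there is $u\in P$ with $u\le r$ such that $u\prec s$ or $u\prec t$.

*Step 1: $P$ is round.* The set $Q=\{q: r\prec q\text{ for some }r\in P\}$ is an up-set with $F\subseteq Q\subseteq P$. It is a grill by (A3) and $(*)$. By minimality, $Q=P$.

*Step 2: $P$ is directed.* Write $p\sim q$ if $r\prec p,q$ for some $r\in P$. This relation is symmetric. For each $p$, the set $P_p=\{q:p\sim q\}$ is an up-set contained in $P$.

It is also a grill. Indeed, suppose $r\in P$ witnesses $p\sim s\vee t$. By Step 1 there is $r'\prec r$ in $P$, and the element $u$ from $(*)$ witnesses $p\sim s$ or $p\sim t$.

By minimality, $F\subseteq P_p$ implies $P_p=P$. Write $A\sim B$ if $a\sim b$ for all $a\in A$ and $b\in B$. We have just shown that $A\sim F$ implies $A\sim P$. Since $F$ is directed, $F\sim F$ holds, and
$$F\sim F\ \Rightarrow\ F\sim P\ \Rightarrow\ P\sim F\ \Rightarrow\ P\sim P .$$
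So $P$ is directed. ∎

## 3. From spaces to predomains

For a $\cup$-basis $S$ of any space,
$$A\Subset B\iff\text{every ideal of $S$ that covers $B$ has a member containing $A$.}\tag{1}$$
For $\Rightarrow$, note that ideals are closed under finite unions. For $\Leftarrow$, given an open cover of $B$, use the ideal of those members of $S$ that are covered by finitely many of its sets. In particular, for $p\in S$, we have $p\Subset B$ exactly when $p$ belongs to every ideal covering $B$.

**Proof of Theorem A(1).** On open sets, $\Subset$ satisfies (A1) and (A4) directly from its definition. Hence $\{a\in S:a\Subset U\}$ is an ideal for each open $U$. By core compactness its union is $U$, which gives (A2).

Let $U,V\subseteq X$ be open. Let $\phi:X\to X'$ be a *partial continuous map*, meaning a continuous map defined on an open subset of $X$. Suppose $X'$ is core compact with $\cup$-basis $S'$, and let $W\subseteq X'$ be open. Then for $p\in S$,
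$$p\Subset U\cup V\ \Longrightarrow\ p\subseteq a\cup b\ \text{ for some }a,b\in S\text{ with }a\Subset U,\ b\Subset V,\tag{2}$$
$$p\Subset\phi^{-1}W\ \Longrightarrow\ p\Subset\phi^{-1}w\ \text{ for some }w\in S'\text{ with }w\Subset W.\tag{3}$$
In each case, by the first paragraph, the $p\in S$ satisfying the conclusion form an ideal covering $U\cup V$ or $\phi^{-1}W$ respectively. So (1) applies.

Now (A3) is (3) for the identity map, and (A5) is (2) applied to $p'\Subset(p\cap s)\cup(p\cap t)$. ∎

**Proof of Theorem A(2).** Each closed set $C$ gives a grill $S_C=\{p\in S:p\cap C\neq\emptyset\}$, which determines $C$ because $S$ is a basis. The set $C$ is irreducible if and only if it is nonempty and meets $p\cap q$ for all $p,q\in S_C$. Since $p\cap q=\bigcup\{r\in S:r\Subset p,q\}$, this says exactly that $S_C$ is a point.

Every point $P$ has this form. Let $C=X\setminus\bigcup(S\setminus P)$, so that $S_C\subseteq P$. If some $p\in P$ missed $C$, the ideal $S\setminus P$ would cover $p$. By (1) it would contain every $r\in S$ with $r\Subset p$, contradicting the roundness of $P$. Hence $P=S_C$.

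Thus $C\mapsto S_C$ is a bijection from the irreducible closed sets onto $\widehat S$. Its composite with $x\mapsto\overline{\{x\}}$ is $x\mapsto S_x$, which is therefore bijective exactly when $X$ is sober. In that case it maps each $p\in S$ onto $\widehat p$, so it is a homeomorphism. ∎

## 4. From predomains to spaces

**Proof of Theorem A(3).** Say that an ideal $I\subseteq S$ *covers* $A\subseteq\widehat S$ if $A\subseteq\bigcup_{i\in I}\widehat i$.

Given $p\prec q$, use (A3) to choose $q=f_0\succ f_1\succ\cdots$ with $p\prec f_n$ for all $n$. Put $K=\bigcap_n\widehat{f_n}$, so that $\widehat p\subseteq K\subseteq\widehat q$. The Lemma, for the directed set $\{f_0,f_1,\dots\}$, says:
$$\text{every ideal covering $K$ contains some $f_n$, and hence contains $p$.}\tag{4}$$
Together with $\widehat q=\bigcup_{p\prec q}\widehat p$, this gives, for every ideal $I$ and every $q$,
$$I\text{ covers }\widehat q\iff q^\succ\subseteq I.\tag{5}$$
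Note that $q^\succ$ is itself an ideal, by (A1) and (A4). The four assertions now follow.

*Order.* We have $\widehat p\subseteq\widehat q$ if and only if $q^\succ$ covers $\widehat p$. By (5) this means $p^\succ\subseteq q^\succ$, that is, $p\le q$. So $p\mapsto\widehat p$ identifies $S$ with a $\cup$-basis of $\widehat S$, and (1) applies.

*The relation $\prec$.* By (1) and (5), $\widehat p\Subset\widehat q$ if and only if $p$ lies in every ideal containing $q^\succ$, that is, $p\prec q$.

*Local compactness.* By (1) and (4), $K\Subset K$, so $K$ is compact. Each $P\in\widehat q$ contains some $p\prec q$, and then $P\in\widehat p\subseteq K\subseteq\widehat q$.

*Sobriety.* We have identified $(S,\le,\prec)$ with a $\cup$-basis of the core compact space $X=\widehat S$. The map $X\to\widehat S$ of part 2 sends $P$ to $\{p:P\in\widehat p\}=P$. It is the identity, so $X$ is sober. ∎

This completes the proof of Theorem A.

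## 5. Morphisms

Following [3, Definition 3.1], a relation $R\subseteq S\times S'$ between distributive predomains is a *morphism* if:

- **(M1)** $p\mathrel R0$ implies $p=0$.
- **(M2)** $p\le q\mathrel Rq'\le p'$ implies $p\mathrel Rp'$.
- **(M3)** If $p\prec q\mathrel Rr',s'$, then $p\mathrel Rq'\prec r',s'$ for some $q'$.
- **(M4)** If $p\prec q\mathrel Rr'\vee s'$, then $p\prec r\vee s$ for some $r\mathrel Rr'$ and $s\mathrel Rs'$.

Write $p\mathrel{R_\vee}p'$ if $p\prec\bigvee A$ for some finite, possibly empty, set $A\subseteq\{a:a\mathrel Rp'\}$. A morphism is a *$\vee$-morphism* if $R=R_\vee$.

**Theorem B** (Bice [3, §3]). *Let $S,S'$ be $\cup$-bases of core compact sober spaces $X,X'$. For a partial continuous map $\phi:X\to X'$, define*
$$p\mathrel{R_\phi}p'\iff p\Subset\phi^{-1}p'.$$
*Then $\phi\mapsto R_\phi$ is a bijection onto the $\vee$-morphisms. It takes composition to relational composition and identity maps to $\Subset$.*

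*Consequently, distributive predomains and $\vee$-morphisms form a category, with identities $\prec$. It is equivalent to the category of $\cup$-bases of locally compact sober spaces and partial continuous maps.*

*Proof.* For a relation $R$, put $U_R(p')=\bigcup\{p:p\mathrel Rp'\}$. Then
$$p\mathrel{R_\vee}p'\iff p\Subset U_R(p').\tag{6}$$
The implication $\Rightarrow$ is clear. For $\Leftarrow$, use (3) to get $p\Subset q\Subset U_R(p')$, and cover $q$ by finitely many $a$ with $a\mathrel Rp'$.

*From maps to relations.* The relation $R_\phi$ clearly satisfies (M1) and (M2). Condition (M3) follows from (3) with $W=r'\cap s'$. Condition (M4) follows from (2) applied to $q\Subset\phi^{-1}r'\cup\phi^{-1}s'$. Moreover, $U_{R_\phi}(p')=\phi^{-1}p'$. So $R_\phi$ is a $\vee$-morphism by (6), and it determines $\phi$ because $X'$ is $T_0$.

*From relations to maps.* Let $R$ be a morphism. For $x\in X$ put $G_x=\{p':x\in U_R(p')\}$. By (M1) and (M2), this is an up-set omitting $0$.

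For any $r',s'\in G_x$, core compactness and (M2) give $p,q\in S$ with $x\in p\Subset q\mathrel Rr',s'$. So by (M3), $G_x$ is directed if it is nonempty. Likewise, if $r'\cup s'\in G_x$, choose $x\in p\Subset q\mathrel Rr'\cup s'$. Then (M4) puts $r'$ or $s'$ in $G_x$.

Thus $G_x$ is empty or a point. When it is a point, Theorem A(2) lets us define $\phi_R(x)$ by $S'_{\phi_R(x)}=G_x$. Then $\phi_R^{-1}p'=U_R(p')$, so $\phi_R$ is a partial continuous map. By (6), $R_{\phi_R}=R_\vee$. Hence every $\vee$-morphism comes from a map.

*Composition.* By (3) with $W=\psi^{-1}p''$, and its obvious converse, $p\mathrel{R_{\psi\circ\phi}}p''$ holds if and only if $p\mathrel{R_\phi}w\mathrel{R_\psi}p''$ for some $w$. Also, $R_{\mathrm{id}}$ is $\Subset$ by definition.

Finally, by Theorem A(3), every distributive predomain is isomorphic, as a structure $(S,\le,\prec)$, to such a basis. So the category laws transfer from maps to $\vee$-morphisms, and $\phi\mapsto R_\phi$ is a full, faithful and essentially surjective functor. ∎

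## 6. Remarks

**1. Conventions.** The clause $0\prec0$ follows from the other axioms whenever $\prec$ is nonempty. Indeed, (A3) then gives some $p\prec r\prec q=q\vee0$. By (A5) there is $t'\prec0$, and $t'=0$ by (A1). If $\prec$ is empty, then (A2) forces $S=\{0\}$. This one structure has to be excluded, since $\emptyset\Subset\emptyset$.

In (M3) and (M4) we have corrected misprinted variable names in [3]. The forms above are the ones used in the proofs there.

**2. Total maps.** As stated in [3], $\phi$ is total exactly when $p\Subset q$ in $S$ implies $p\mathrel{R_\phi}p'$ for some $p'$. Necessity is (3) with $W=X'$. Sufficiency holds because such sets $p$ cover $X$.

**3. Arbitrary morphisms.** Bice also shows that all morphisms form a category with identities $\le$, on which $R\mapsto\phi_R$ is a functor. The duality does not need this, but we include the check.

The relation $\le$ is clearly a morphism, and it is an identity by (M2). A composite of morphisms $R$ and $T$ clearly satisfies (M1) and (M2). If $p\prec q\mathrel Ra,b$, then two uses each of (A3) and (M3) give
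$$p\prec p_1\mathrel Rc\prec d\prec a,b.$$
If $a\mathrel Tr''$ and $b\mathrel Ts''$, then (M3) for $T$, applied to $c\prec d$, gives (M3) for the composite. If $a=b$ and $a\mathrel Tr''\vee s''$, apply (M4) for $T$ to $c\prec d$, and then (M4) for $R$ to $p\prec p_1$. This gives (M4) for the composite. Functoriality holds because $G_x$ is the image of $S_x$ under $R$.
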